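# The fixed loci of Mukai duality on the moduli space of polarized K3 surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Lambda=U^3\oplus E_8(-1)^2$, let $h\in\Lambda$ be primitive with $h^2=2d$, and let
$$L=h^\perp\cong\langle-2d\rangle\oplus U^2\oplus E_8(-1)^2 .$$
For an even lattice $M$, write $A_M=M^\vee/M$, and let $q_M$ be its discriminant form. The group $A_L$ is cyclic of order $2d$. An isometry of $L$ therefore acts on it by a residue modulo $2d$, its *multiplier*.

Let $\Gamma$ be the group of isometries with multiplier $1$, and let $D=\{\sigma\in\mathbb P(L_{\mathbb C}):\sigma^2=0,\ \sigma\cdot\bar\sigma>0\}$. Then $\mathcal K_{2d}=\Gamma\backslash D$ is the 19-dimensional moduli space of K3 surfaces $(X,h)$ with a primitive nef class of square $2d$. The elementary abelian 2-group $G_{2d}=\mathrm O(L)/\pm\Gamma$ acts on it.

The non-trivial elements $\delta_{r,s}=\delta_{s,r}$ of $G_{2d}$ correspond to the factorizations $d=rs$ with $r,s>1$ coprime. The element $\delta_{r,s}$ consists of the isometries with multiplier $\pm u_{r,s}$, where
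$$u_{r,s}\equiv1\pmod{2r},\qquad u_{r,s}\equiv-1\pmod{2s}.$$
It is Mukai's duality $X\mapsto M_X(r,h,s)$; see [Mu], [St, Thm. 2.2] and [N3, §3]. Let $F_{r,s}\subset\mathcal K_{2d}$ be its fixed locus. Throughout, $r,s>1$ are coprime, and a *component* of $F_{r,s}$ means an irreducible component.

### Previous results

Stellari [St] proved that $G_{2d}$ acts freely at points of Picard number 1, and that stabilizers have order at most 2 in Picard number 2. He identified the divisors in $F_{r,s}$ as the Heegner divisors of certain reflections, and showed that $F_{3,5}$ contains no divisor. He left open the determination of the components of the fixed loci and of their dimensions.

Gritsenko–Hulek–Sankaran [GHS, Cor. 2.13] and Rizzo [Ri, Thm. 3.5] describe ramification divisors for general orthogonal modular varieties. These results concern codimension one only. For the weaker condition that $M_X(r,h,s)\cong X$ as unpolarized surfaces, Nikulin [N3] found codimension-two loci that do not extend to divisors. Hulek–Ploog [HP] give a counting formula for polarized Fourier–Mukai partners. I know of no earlier result showing even that $F_{r,s}$ is always non-empty.

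### New results

**Theorem 1.** *The locus $F_{r,s}$ is never empty. Its dimension is $18$ if $r$ is a square modulo $s$ or $s$ is a square modulo $r$. In all other cases its dimension is $17$.*

The criterion for dimension 18 reformulates Stellari's theorem. The rest is new.

**Theorem 2.** *Put $m=\max(r,s)$.*

*(a) An integer $k$ is the dimension of a component of $F_{r,s}$ for all but finitely many pairs $(r,s)$ if and only if $0\le k\le15$.*

*(b) If $\min(r,s)$ is large enough, $F_{r,s}$ has components of every dimension from $0$ to $\dim F_{r,s}$.*

*(c) There are absolute constants $C_1,C_2>0$ such that, for large $m$ and $2\le k\le 15$, the number of $k$-dimensional components lies between $C_1m^{9-k/2}$ and $C_2m^{9-k/2}$.*

To describe the components we generalize Nikulin's 2-elementary lattices. Let $S$ be an even lattice of signature $(1,c)$, and let $h\in S$ be primitive of square $2d$. For $a\in\{r,s\}$ choose $t$ with $t\,(d/a)\equiv1\pmod a$. Call $(S,h)$ an *$a$-pair* if
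$$2y\equiv t\,(y\cdot h)\,\frac ha\pmod S\qquad\text{for all }y\in S^\vee. \tag{1}$$
Call it *reduced* if:

- $h^\perp\subset S$ contains neither a root (a vector of square $-2$) nor a copy of $E_8(-2)$;
- in case $a=2$, no isometry of $S$ acting trivially on $A_S$ sends $h$ to $-h$.

**Theorem 3.**

*(a) Let $S\subset\Lambda$ be a primitive sublattice of rank $c+1$ such that $(S,h)$ is an $r$-pair or an $s$-pair. Each connected component of $D\cap S^\perp$ maps onto an irreducible subvariety of $F_{r,s}$ of dimension $19-c$. This subvariety is a component of $F_{r,s}$ if and only if $(S,h)$ is reduced.*

*(b) Every other component has dimension at most $9$, and each of its points $(X,h)$ has an involution preserving $h$.*

*(c) For $1\le c\le9$, the components of dimension $19-c$ are in bijection with the isomorphism classes of reduced $r$-pairs and $s$-pairs of rank $c+1$.*

In particular, if $\operatorname{Aut}(X,h)$ has odd order, then $(X,h)\in F_{r,s}$ exactly when $\mathrm{NS}(X)$ primitively contains an $r$-pair or an $s$-pair $(S,h)$. Components as in (b) do occur (§6), but we do not classify them.

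**Theorem 4.** *The stabilizer in $G_{2d}$ of a point of Picard number $\rho$ has order at most $2^{\rho-1}$. For every $1\le\rho\le20$, equality holds for some $d$ and some point.*

Stellari's bounds are the cases $\rho=1,2$.

## 2. Preliminaries

Write $[\alpha/n]$ for the finite quadratic form on $\mathbb Z/n$ with value $\alpha/n$ on a generator. The *2-length* of a finite form on $A$ is $\dim_{\mathbb F_2}A/2A$. It has the same parity as the signature of the form. We use the following results of [N1].

**(L1)** (§§1.4–1.6, 1.9.) Even overlattices of $M$ correspond to isotropic subgroups $H\subset A_M$, and have discriminant form $H^\perp/H$. If $S\subset\Lambda$ is primitive with complement $T$, then $A_S\cong A_T$. An isometry of $S$ extends by the identity on $T$ exactly when it is trivial on $A_S$. Signature and discriminant form determine the genus.

**(L2)** (1.14.2.) If $L'$ is even of signature $(2,19)$, every isometry $q_{L'}\to q_L$ is induced by an isometry $L'\to L$.

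**(L3)** (1.10.1.) Let $q$ have cyclic odd part, let $n=n_++n_-\ge2$, and suppose $n_+-n_-\equiv\operatorname{sign}q\pmod 8$. An even lattice of signature $(n_+,n_-)$ with form $q$ exists if the 2-length of $q$ is less than $n$. It also exists if the 2-length is $n$ and $q$ has an orthogonal summand $[\pm1/2]$.

**(L4)** (1.12.4, 1.14.4.) An even lattice of rank at most 11 and positive index at most 3 embeds primitively in $\Lambda$. For signature $(1,c)$ with $c\le9$, the embedding is unique up to $\mathrm O(\Lambda)$.

For $\sigma\in D$, let $W_\sigma$ be the Weyl group of the roots in $L\cap\sigma^\perp$. The Torelli theorem gives $\Gamma_\sigma/W_\sigma\cong\operatorname{Aut}(X,h)$. The coinvariant lattice of a symplectic involution is $E_8(-2)$ [Mo, §5]. That of a symplectic automorphism of order 4 has rank 14 [N2].

### Leaves

A *lift* is an isometry of $L$ with multiplier $\pm u_{r,s}$. The preimage of $F_{r,s}$ in $D$ is the union of the fixed sets of all lifts. A lift with a fixed point has finite order, and its odd powers are again lifts. It therefore suffices to use lifts of 2-power order. That order divides 32, since $\varphi(64)>21$.

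A *leaf* is a connected component of the fixed set in $D$ of such a lift $f$. Along a leaf, $f$ has a constant eigenvalue $\lambda$. After replacing $f$ by $-f$ if necessary, there are two cases.

- If $\lambda=1$, the leaf is one of the two halves of $D_T=D\cap\mathbb P(T_{\mathbb C})$, where $T=L^f$.
- If $\lambda$ is not real, the leaf is an open ball in the projectivized $\lambda$-eigenspace. It has dimension at most 9.

Each $f$ has at most two leaves. By proper discontinuity, the leaves form a locally finite, $\Gamma$-invariant family of closed connected submanifolds. Their images are thus closed, irreducible and of the same dimension. Hence **the components of $F_{r,s}$ correspond bijectively to the $\Gamma$-orbits of maximal leaves.**

### Eigenlattices

For $f$ of finite order put $L^\pm=\ker(f\mp1)$ and $L^0=(L^+\oplus L^-)^\perp$. Let $p_\pm,p_0$ be the orthogonal projections.

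**Lemma 5.** *Let $f$ have multiplier $u$, and suppose $f^{2n}=1$. There are natural isometries $2nA_{L^\pm}\cong n(1\pm u)A_L$, and $2nA_{L^0}=0$.*

*Proof.* By primitivity, $(L^\pm)^\vee=p_\pm(L^\vee)$. The operator $2np_\pm=\sum_{i=0}^{2n-1}(\pm f)^i$ preserves $L^\vee$. It acts on $A_L$ as $n(1\pm u)$, because $u^2=1$. The resulting map $2nA_{L^\pm}\to A_L$ is injective, again by primitivity. The same argument applies to $2np_0$, which acts on $A_L$ as zero. ∎

An involution has *type $(r,s;c)$* if its multiplier is $u_{r,s}$ and $N=L^-$ is negative definite of rank $c$. With $T=L^+$, Lemma 5 gives
$$2A_T\cong2sA_L\cong\mathbb Z/r,\qquad 2A_N\cong2rA_L\cong\mathbb Z/s. \tag{2}$$
Thus $|\det N|=2^ls$, where $l\le c$ and $l\equiv c \pmod 2$. For odd $p\mid s$, the lattice $N\otimes\mathbb Z_p$ is the sum of $\langle-2d\rangle$ and a unimodular lattice.

A *marked class* in the genus of $M$ is an isomorphism class of pairs $(M',\mu)$. Here $M'$ is in the genus of $M$, and $\mu$ is an isometry from the odd part of $A_{M'}$ to that of $A_M$. The isometries in Lemma 5 provide markings which are invariant under conjugation by $\Gamma$.

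**Lemma 6.** *Given an involution of type $(r,s;c)$, every marked class in the genus of $N$ comes from an involution of the same type.*

*Proof.* Extend $\mu$ to an isometry $A_{N'}\to A_N$, and use it to transport the gluing of $T$ and $N$ to $T\oplus N'$. The overlattice is preserved by $1\oplus(-1)$, and its discriminant form is equivariantly identified with $q_L$. Apply (L2). ∎

## 3. Proof of Theorem 3

### Pairs and involutions

Let $S\ni h$ be primitive of signature $(1,c)$. Put $T=S^\perp$ and $N=S\cap L$, and let $f=1_T\oplus(-1_N)$ on $L_{\mathbb Q}$. Write $1+u_{r,s}=2st$, so that $st\equiv1\pmod r$.

The elements of $L^\vee$ are the vectors $x=z-(z\cdot h)h/2d$ with $z\in\Lambda$. The projection $y$ of $z$ to $S_{\mathbb Q}$ runs through $S^\vee$, and
$$fx-u_{r,s}\,x\equiv-2y+t(y\cdot h)\,h/r\pmod\Lambda .$$
So $f$ is an involution of $L$ of type $(r,s;c)$ exactly when $(S,h)$ is an $r$-pair. By (2), a pair cannot be both an $r$-pair and an $s$-pair. Taking $y\cdot h=1$ in (1) shows that $h/r\in S^\vee$ for an $r$-pair.

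### Part (a)

By symmetry, let $f$ have type $(r,s;c)$. Let $Y$ be a half of $D_T$, and consider the finite group
$$G_T=\{\gamma\in\pm\Gamma:\gamma|_T=1\}.$$
We claim that $Y$ is maximal if and only if $|G_T|$ is odd.

If $\gamma\in G_T$ is an involution, then the involution $f\gamma$ is a lift whose invariant lattice is larger than $T$. So $Y$ is not maximal.

Conversely, let $Y$ lie properly in a leaf of $f'$. If $c\le18$, then $Y$ spans $T_{\mathbb C}$, so $f'|_T=\pm1$. If $c=19$, the only other possibility is a rotation of order 4. That would force $T\cong\langle2n\rangle^2$ and $2A_T\cong(\mathbb Z/n)^2$, contrary to (2). We may therefore assume $f'|_T=1$. Since its leaf is larger, $f'$ fixes a non-zero vector of $N$. Then $ff'\in G_T$ has eigenvalue $-1$, and so has even order. This proves the claim.

It remains to show that $|G_T|$ is odd exactly when $(S,h)$ is reduced.

A root of $N$ gives a reflection in $G_T\cap\Gamma$. If $E\subset N$ is a copy of $E_8(-2)$, then $2E^\vee=E$, so $-1_E\oplus1_{E^\perp}$ lies in $G_T\cap\Gamma$. Conversely, suppose that $N$ has no roots and that $\gamma\in G_T\cap\Gamma$ is an involution. At a very general point of $D_T$ the class $h$ is ample. There $\gamma$ is induced by a symplectic involution, so $N\supset E_8(-2)$.

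Finally, by (L1), the elements of $G_T\setminus\Gamma$ correspond to isometries of $S$ which are trivial on $A_S$ and send $h$ to $-h$. Since $h/r\in S^\vee$, such an isometry forces $2h/r\in S$, that is, $r=2$. If one exists, $G_T$ has a subgroup of index 2. This proves (a).

**Corollary 7.** *There is an absolute constant $B_0$ such that the halves of $D_T$ are maximal whenever $N$ has no non-zero vector with $|x^2|\le B_0$.*

*Proof.* Suppose $\gamma\in G_T$ is an involution. If $\gamma\in\Gamma$, then $N$ has a vector of square $-2$ or $-4$. Otherwise $r=2$, and $f\gamma$ is an involution with multiplier $u_{s,2}$. By (2), its $(-1)$-eigenlattice is a non-zero sublattice of $N$ with $|\det|\le2^{20}$. Apply Hermite's bound. ∎

### Part (b)

Let $Y$ be a maximal leaf of $f$ which is not covered by (a), and let $\sigma\in Y$.

If $\lambda$ is not real, then $\dim Y\le9$. A power of $f^2\in\Gamma$ acts on the line $\sigma$ by $-1$, whereas $W_\sigma$ acts trivially on it. Hence $\operatorname{Aut}(X,h)$ has even order.

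Now let $\lambda=1$, so that $f$ has order at least 4. Put $N=(L^f)^\perp$. This lattice has no roots. Otherwise some $w$ in its Weyl group would make $wf$ preserve a system of positive roots. The lift $wf$ would fix their sum as well as $L^f$, contradicting maximality.

Thus $f^2$ is a symplectic automorphism at a very general point of $Y$. The involution $\iota\in\langle f^2\rangle$ has coinvariant lattice $E\cong E_8(-2)$. A non-trivial element of a Weyl group has a root in its coinvariant lattice, because pointwise stabilizers are generated by reflections. So $\iota\notin W_\sigma$ for every $\sigma\in Y$, and again $\operatorname{Aut}(X,h)$ has even order.

If $f$ has order at least 8, then $\operatorname{rk}N\ge14$. Suppose $f$ has order 4. On $E$ we have $(1-f)^2=-2f$, so $1-f$ has rank 4 on $A_E\cong\mathbb F_2^8$. The subgroup $H=p_E(L)/E$ has index at most 2 in $A_E$, since $A_E/H$ is a quotient of $A_L$. Hence $\dim(1-f)H\ge3$.

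Put $M=E^\perp\subset L$. There are $f$-equivariant isomorphisms
$$H\cong L/(E\oplus M)\cong p_M(L)/M.$$
So $(1-f)H$ is a quotient of $(1-f)p_M(L)\subset L^-_{\mathbb Q}$. This gives $\operatorname{rk}L^-\ge3$ and $\operatorname{rk}N\ge11$. In both cases $\dim Y\le8$.

### Part (c)

By (L4), each abstract pair of rank at most 10 gives exactly one $\Gamma$-orbit of primitive sublattices $S\ni h$. Applying (L4) to $S\oplus\langle2\rangle$ shows that $T$ contains a vector of square 2. The reflection in this vector lies in $\Gamma$ and exchanges the two halves of $D_T$. Now (c) follows from (a) and (b). ∎

## 4. Existence of involutions and proof of Theorem 1

**Proposition 8.**

*(i) An involution of type $(r,s;c)$ exists for $4\le c\le17$. If $r$ is odd, one also exists for $c=18$.*

*(ii) For every $2\le c\le19$ there is an involution of type $(r,s;c)$ or of type $(s,r;c)$.*

*Proof.* Let $b\in\{r,s\}$ be odd. Write $q_L=q_1\oplus q_2$, with $q_1$ of order $b$ and $q_2$ of order $2d/b$. Then $\tau=\operatorname{sign}q_1$ is even.

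Fix a signature $(n_+,n_-)$ with $n_+\in\{0,2\}$ and rank $2\le n\le19$. Define $e\in\{-3,\dots,4\}$ by
$$e\equiv n_+-n_--\tau\pmod8 .$$
Then $e\equiv n\pmod 2$. Let $w$ be the sum of $|e|$ copies of $[\pm1/2]$, with the sign of $e$. Suppose that
$$|e|\le\min(n,20-n). \tag{3}$$

By (L3), there is a lattice $B$ of signature $(n_+,n_-)$ with form $q_1\oplus w$. There is also a lattice $B'$ of signature $(2-n_+,19-n_-)$ with form $q_2\oplus(-w)$. Gluing them along $w$ gives $L$, by (L2). The involution $(-1_B)\oplus1_{B'}$ preserves $L$ and has multiplier $u_{d/b,b}$. We use this involution when $n_+=0$, so that $N=B$. We use its negative when $n_+=2$, so that $T=B$.

Condition (3) is automatic for $3\le n\le17$. For (i), take $b=s$ and $N=B$, or take $b=r$ and $T=B$. The same choices give (ii) for $3\le c\le18$.

For $c=2$, signature $(0,2)$ satisfies (3) unless $\tau\equiv2\pmod8$. In that case signature $(2,17)$ has $e=-1$ and satisfies (3).

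For $c=19$, signature $(2,0)$ satisfies (3) unless $\tau\equiv6\pmod 8$. In that case signature $(0,19)$ has $e=-1$ and satisfies (3). ∎

*Proof of Theorem 1.* Proposition 8 with $c=2$ gives $\dim F_{r,s}\ge17$. No lift is $\pm1$, so $\dim F_{r,s}\le18$. By Theorem 3, equality holds exactly when there is an involution of type $(r,s;1)$ or $(s,r;1)$.

Let $v$ generate $\langle-2d\rangle\subset L$. For type $(r,s;1)$, (2) gives $N=\mathbb Z\beta$ with $\beta^2=-2s$, and $\beta/s\equiv\alpha v/s\pmod L$ for some integer $\alpha$. Comparing squares modulo 2 gives $r\alpha^2\equiv1\pmod s$.

Conversely, suppose $r\alpha^2=1+sn$. Let $x,y$ be a standard basis of $U$, and put $\beta=\alpha v+s(x+ny)$. Then $\beta^2=-2s$ and $\beta\cdot L\subset s\mathbb Z$. The reflection in $\beta$ is integral, and its multiplier is $1-2r\alpha^2\equiv u_{r,s}$. ∎

## 5. Counting components

Call an even lattice $M$ of rank $n\le21$ *almost cyclic* if $32A_M$ is cyclic. Put $\Delta=|\det M|$, and let $\nu(M)$ be the number of marked classes in its genus. Implied constants are absolute unless indicated. Part (iv) below is the Conway–Thompson averaging argument [MH, Ch. II, §9].

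**Lemma 9.** *For almost cyclic lattices the following hold.*

*(i) The signature, $\Delta$ and the odd part of $q_M$ determine the genus up to $O(1)$ choices.*

*(ii) If $M$ is indefinite and $n\ge3$, then $\nu(M)\ll1$.*

*(iii) If $M$ is definite, then $\nu(M)\ll\Delta^{n/2}$. If also $n\ge4$, then $\nu(M)\asymp\Delta^{(n-1)/2}$.*

*(iv) If $M$ is definite and $n\ge3$, the proportion of marked classes having a non-zero vector with $|x^2|\le B$ is $O_B(\Delta^{-1/4})$.*

*Proof.* For odd $p$, the unimodular Jordan constituent of $M_p=M\otimes\mathbb Z_p$ has rank $n_p\in\{n,n-1\}$. At 2, all constituents have scale at most 32, apart from at most one of rank 1. This gives (i).

(ii) Put $V=M_{\mathbb Q}$. The marked classes are the double cosets $\mathrm O(V)\backslash\mathrm O(V_{\mathbb A_f})/\prod K_p$. Here $K_2=\mathrm O(M_2)$, and for odd $p$ the group $K_p$ is the kernel of $\mathrm O(M_p)\to\mathrm O(A_{M_p})$. Each $K_p$ contains a reflection, so it suffices to bound the double cosets for $\mathrm{SO}$. For odd $p$ we have $n_p\ge2$, so the spinor norms of $K_p\cap\mathrm{SO}$ contain $\mathbb Z_p^\times$. Strong approximation [OM, 101:8, 104:4] now bounds the number by $[\mathbb Z_2^\times:\mathbb Z_2^{\times2}]=4$.

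(iii) Let $\omega$ be the number of odd primes dividing $\Delta$. Each lattice has $2^\omega$ markings, and finite subgroups of $\mathrm{GL}_n(\mathbb Z)$ have bounded order. So $\nu(M)\asymp2^\omega\operatorname{mass}(M)$. This settles $n=1$.

For $n\ge2$ use the mass formula in the form of [CS]. The cross terms have product $\asymp\Delta^{(n-1)/2}$. Each odd $p\mid\Delta$ contributes a factor $1/2$ from its non-unimodular constituent. The remaining factors at 2 are bounded above and below. Hence
$$\nu(M)\asymp\Delta^{(n-1)/2}\prod_{p\text{ odd}}\frac{p^{n_p(n_p-1)/2}}{|\mathrm{SO}_{n_p}(\mathbb F_p)|},$$
where the orthogonal group is that of the unimodular constituent modulo $p$. The factor at $p$ is $1+O(p^{-2})$ if $n_p\ge3$, which settles $n\ge4$. For $n=2,3$ the product is $\ll_\varepsilon\Delta^\varepsilon$, by the standard bounds
$$L(1,\chi)\ll_\varepsilon\Delta^\varepsilon,\qquad\prod_{p\mid\Delta}(1+O(1/p))\ll_\varepsilon\Delta^\varepsilon \tag{4}$$
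for a non-trivial quadratic character $\chi$ of modulus $O(\Delta)$.

(iv) By Siegel's formula [Si], the weighted average over the genus of the number of solutions of $|x^2|=t$ is
$$\frac{\pi^{n/2}}{\Gamma(n/2)}\,t^{n/2-1}\Delta^{-1/2}\prod_p\alpha_p(t). \tag{5}$$
Here $\alpha_p(t)$ is the density at $t$ of the distribution of the positive form on $M_p$.

This density is constant on $t(1+p^3\mathbb Z_p)$, by invariance under unit squares. So $\alpha_p(t)\le p^{v_p(t)+3}$, which we use for $p\mid2t$. For $p\nmid2t$, counting solutions modulo $p$ gives $\alpha_p(t)=1\pm p^{-\lfloor n_p/2\rfloor}$. When $n=3$ and $p\nmid 2t\Delta$, the sign is $\left(\frac{-t\Delta}p\right)$.

By (4), the average (5) is $O_t(\Delta^{-1/4})$. Sum over $t\le B$. The weights are comparable to the numbers of markings, as in (iii). ∎

### Proof of Theorem 2(c)

Put $c=19-k$, so that $4\le c\le17$.

*Lower bound.* Assume $s=m$, and take an involution of type $(r,s;c)$. Its lattice $N$ is almost cyclic with $\Delta\asymp m$. For large $m$, Lemma 9 gives $\gg m^{(c-1)/2}$ marked classes with no non-zero vector satisfying $|x^2|\le B_0$. By Lemma 6 and Corollary 7, each gives a component. The $\Gamma$-orbit of a leaf determines the marked class of $N$, so these components are distinct.

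*Upper bound.* We count the $\Gamma$-conjugacy classes of lifts $f$ with $f^{32}=1$ having a leaf of codimension $c$.

By Lemma 5, $L^0$ has bounded determinant. Arithmetic groups have finitely many conjugacy classes of finite subgroups [PR, Thm. 4.3]. So $(L^0,f|_{L^0})$ has $O(1)$ isomorphism types. By Lemmas 5 and 9(i), the lattices $L^\pm$ are almost cyclic, have determinant $O(m)$, and lie in $O(1)$ genera.

Fix $(L^0,f|_{L^0})$ and the marked classes of $L^\pm$. Since $32L\subset L^+\oplus L^-\oplus L^0$, there are $O(1)$ choices for the overlattice $L$. Two lifts with the same data are conjugate by an isometry which is trivial on the odd part of $A_L$. Such isometries form a group containing $\Gamma$ with index at most 2. It is therefore enough to bound $\nu(L^+)\nu(L^-)$.

If $\lambda=1$, then $L^+$ is indefinite of rank at least 4, and $L^-$ is definite of rank at most $c$. Lemma 9 gives $O(m^{(c-1)/2})$.

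If $\lambda$ is not real, then $L^+$ and $L^-$ are definite. Their total rank is at most $21-2(20-c)\le c-2$, and Lemma 9 gives $O(m^{(c-2)/2})$. ∎

### Proof of Theorem 2(b)

For $2\le c\le19$, Proposition 8(ii) gives an involution with $\operatorname{rk}N=c$ and $|\det N|\ge\min(r,s)$. If $c\ge3$, apply Lemma 9(iv), Lemma 6 and Corollary 7.

Let $c=2$ and $r,s>2$. By Theorem 3 and Lemma 6, we need only a lattice without roots in the genus of $N$. A binary lattice with a root corresponds to the principal form of its discriminant. By Chowla [Ch], only finitely many negative discriminants have one class in the principal genus. ∎

## 6. Proof of Theorem 2(a)

The dimensions $2\le k\le15$ are covered by Theorem 2(c).

### Dimensions 0 and 1

By Theorem 2(b), we may fix $r$ and let $s$ be large. If $k=1$ and $r$ is odd, use Proposition 8(i) with $c=18$, followed by Lemma 9(iv), Lemma 6 and Corollary 7. The remaining cases use lifts of order 4.

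**Proposition 10.** *Fix $r$. Let $j=1$, or let $j=2$ and $r$ be even. For all large $s$ there is a maximal leaf with eigenvalue $\sqrt{-1}$ and dimension $j-1$.*

*Proof.* **Step 1: construction.** Write $q_L=q'\oplus q''$, where $q'$ is the part at the primes dividing $r$. Put $\epsilon_1=1$ and $\epsilon_2=-1$. Let $R=\bigoplus_{i\le j}\langle2\epsilon_i\rangle^2$, with orthogonal basis $e_i,e_i'$. Define $J\in\mathrm O(R)$ by $Je_i=e_i'$ and $Je_i'=-e_i$. Consider the forms
$$q^+=q'\oplus\bigoplus_{i\le j}[-\epsilon_i/4]\oplus w,\qquad q^-=q''\oplus\bigoplus_{i\le j}[-\epsilon_i/4]\oplus(-w).$$

Here $w$ is a sum of $l$ forms $[\pm1/2]$, with $l$ chosen so that $q^+$ has 2-length 7. Thus $l\ge5$ if $j=1$, and $l=4$ if $j=2$. We can choose the signs so that $\operatorname{sign}q^+\equiv-7\pmod 8$. Then $\operatorname{sign}q^-\equiv-(14-2j)$, and $q^-$ has 2-length at most 8. By (L3), there are negative definite lattices $M^+$ and $M^-$, of ranks $7$ and $14-2j$, with forms $q^+$ and $q^-$.

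Let $\xi_i^\pm$ generate the summands $[-\epsilon_i/4]$. Glue $R\oplus M^+\oplus M^-$ along the isotropic subgroup $H$ generated by the diagonal of $w\oplus(-w)$ and the elements
$$e_i/2+\xi_i^++\xi_i^-,\qquad e_i'/2+\xi_i^+-\xi_i^- . \tag{6}$$
For each $i$, these two elements generate a subgroup of order 8 in a non-degenerate form of order 64. So the overlattice has form $q_L$, and it is $L$ by (L2). The three summands are primitive in it.

The isometry $f=J\oplus1\oplus(-1)$ exchanges the two elements (6). It therefore preserves $L$, and its multiplier is $u_{r,s}$. Its $\sqrt{-1}$-eigenspace defines a leaf $Y$ of dimension $j-1$.

**Step 2: choice of $M^+$.** Since the 2-length equals the rank, $M^+=M_0(-2)$ for a positive definite integral lattice $M_0$. This lattice is odd, because $w\ne0$. Its discriminant group is $2A_{M^+}$, of order $2^jr$. The classes $\eta_i=2\xi_i^+\in A_{M_0}$ are mutually orthogonal, of norm $1/2$ modulo $\mathbb Z$.

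We claim that $M^+$ can be chosen so that the coset $\eta_1+M_0$ contains no vector of norm $1/2$.

Apply (5) to $M_1=M_0+\mathbb Z\eta_1$, whose vectors of norm $1/2$ all lie in that coset. By transport along local isometries, every lattice in the genus of $M_1$ arises in this way from a choice of $M^+$ and of an isometry $q_{M^+}\cong q^+$. The average number of these vectors is
$$\frac{\pi^{7/2}}{\Gamma(7/2)}\,2^{-5/2}\cdot\frac{\theta}{\sqrt{2^jr}}\cdot\prod_{p\text{ odd}}\alpha_p ,$$
where $\theta$ is the 2-adic density at $1/2$ of the norm on the coset, taken with its probability measure. The first factor is less than $2.93$. The last is at most $\prod_{p\text{ odd}}(1+p^{-3})<1.06$.

To bound $\theta$, represent $\eta_1$ by $z/2$. Then $z^2=2\alpha$ with $\alpha$ odd, and $M_0\otimes\mathbb Z_2=\mathbb Z_2z\oplus K$. The norm on the coset is
$$\alpha/2+2\alpha(x^2+x)+y^2,\qquad x\in\mathbb Z_2,\ y\in K.$$
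The middle term is uniformly distributed on $4\mathbb Z_2$. Hence $\theta\le4\max_a\operatorname{Prob}(y^2\equiv a\bmod4)$.

The lattice $K$ has a diagonal unimodular summand of rank $l$. Its norm modulo 4 is a shifted binomial variable with $l$ trials. So the maximum is at most $3/8$ for $l=4$, and at most $5/16$ for $l\ge5$. In both cases $\theta/\sqrt{2^jr}\le5/8$.

The average is therefore less than $2.93\cdot1.06\cdot5/8<2$. The vectors come in pairs $\pm y$, so the claim follows.

**Step 3: choice of $M^-$.** For fixed $r$, there are finitely many possible $M^+$. By Lemma 9(iv), for large $s$ we can choose $M^-$ with minimum exceeding any prescribed bound depending on $r$.

**Step 4: maximality.** Suppose $Y$ lies properly in a leaf of $f'$. Changing the sign of $f'$ if necessary, we may assume $\gamma=f^{-1}f'\in\Gamma$. Since $\gamma$ fixes $Y$ pointwise, it acts on the eigenspace spanned by $Y$ as a root of unity in $\mathbb Q(\sqrt{-1})$. Thus $\gamma$ preserves $R$ and acts on it as a power of $J$.

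A vector $x\in R^\perp\setminus M^+$ has $|x^2|\ge\frac14\min M^-$, while $M^+$ is generated by vectors of norm bounded in terms of $r$. By Step 3, $\gamma$ preserves $M^+$, and hence also $M^-$. Moreover,
$$(1-\gamma)(M^-)^\vee\subset p_-(L)\subset\tfrac14M^-.$$
So the coinvariant lattice $C$ of $\gamma$ in $M^-$ satisfies $4(1-\gamma)C^\vee\subset C$, and $|\det C|\le8^{12}$. By Step 3 and Hermite's bound, $C=0$.

Thus $\gamma$ is trivial on $M^-$ and on $A_L$, and it preserves $H$. It follows that $\gamma$ is trivial on the summands $q'$ and $w$ of $q^+$. By (6), $\gamma\xi_i^+=\xi_i^+$ if $\gamma|_R=\pm1$, and $\gamma\xi_i^+=-\xi_i^+$ if $\gamma|_R=\pm J$.

In either case $\gamma$ is trivial on the 2-torsion $\frac12M^+/M^+$ of $A_{M^+}$. By Minkowski's lemma, $\gamma^2=1$ on $M^+$. The projectors $(1\pm\gamma)/2$ are integral, so $M_0=P_+\oplus P_-$ is the sum of the eigenlattices of $\gamma$.

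If $\gamma|_R=\pm1$, then $f'=f\gamma$ is $\pm J$ on $R$ and has square 1 on $R^\perp$. Its leaves are then those of $f$, a contradiction.

If $\gamma|_R=\pm J$, then
$$A_{P_-}=(1-\gamma)A_{M^+}=\langle\eta_1,\dots,\eta_j\rangle.$$
Since $r>1$, we have $\operatorname{rk}P_-\le6$. Gluing $P_-$ to $\langle2\rangle^j$ gives a positive definite unimodular lattice of rank at most 8, which must be $\mathbb Z^n$ or $E_8$.

In the case of $E_8$, we have $j=2$ and $M_0\cong D_6\oplus\langle r\rangle$. This lattice is even, a contradiction. In the case of $\mathbb Z^n$, we have $P_-\cong\langle2\rangle^j\oplus\mathbb Z^{n-2j}$. Then $\eta_1$ is represented by a vector of norm $1/2$, contrary to Step 2. ∎

### Dimensions 16, 17 and 18

We show that each is missing for infinitely many pairs. By Theorem 3, a component of one of these dimensions comes from an involution whose lattice $N$ has no roots.

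**Dimension 18 is missing for $(3,b)$ with $b\equiv5\pmod{12}$.** This follows from Theorem 1, since $\left(\frac3b\right)=\left(\frac b3\right)=-1$.

**Dimension 17 is missing for $(3,b)$ with $b\equiv7\pmod{24}$.**

In type $(b,3;2)$, we have $|\det N|\in\{3,12\}$. The only such lattice without roots is $A_2(-2)$. Its non-unimodular 3-adic constituent is $\langle-12\rangle\not\cong\langle-6b\rangle$, contrary to (2).

In type $(3,b;2)$, the form $-x^2/2$ on $N$ is rationally equivalent to $\kappa(x^2+by^2)$ with $\kappa>0$. The Hilbert symbol $(\kappa,-b)_p$ is 1 at $\infty$, at 2, and at odd $p\nmid b$. For $p\mid b$ the form represents $d=3b$ over $\mathbb Q_p$, so the symbol is $(3,-b)_p$. The product of all the symbols is $\left(\frac3b\right)=-1$, contrary to reciprocity.

**Dimension 16 is missing for $(7,a)$ with $a\equiv8\pmod{56}$.**

In type $(a,7;3)$, we have $|\det N|\in\{14,56\}$. The diagonal entries of a Minkowski-reduced positive ternary Gram matrix satisfy $a_1a_2a_3\le2\det$. As $N$ has no roots, $|\det N|=56$. Thus $N=N_0(-2)$, with $\det N_0=7$ and $\min N_0\ge2$.

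The same inequality gives $a_1=a_2=2$ for $N_0$. The corresponding basis vectors are not orthogonal, since $\det N_0$ is odd. So $N_0\supset A_2$. The non-unimodular 7-adic constituent of $N$ is then $\langle-14/3\rangle\not\cong\langle-14a\rangle$, contrary to (2).

In type $(7,a;3)$, the lattice $S$ has signature $(1,3)$ and determinant $-7\cdot4^i$. Since $h/7\in S^\vee$, the vector $h$ splits off $\langle14a\rangle\cong\langle7\rangle$ over $\mathbb Z_7$. Thus $S_{\mathbb Q}$ is isometric to $\langle7,-1,-1,-1\rangle$ at every place other than 2, and hence also at 2 by reciprocity. So $S\otimes\mathbb Q_2$ is anisotropic.

Now take $y\in S^\vee$ with $y\cdot h=1$. Then $14y\in S$, so
$$(y\cdot h)^2-h^2y^2=1-14a\,y^2\equiv1\pmod8.$$
This is a 2-adic square, so $h$ and $y$ span a hyperbolic plane over $\mathbb Q_2$. This contradiction completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 4

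We may assume $d>1$. Let $P$ be a Sylow 2-subgroup of the finite group $\mathrm O(L)_\sigma$. It contains $-1$ and surjects onto the stabilizer in $G_{2d}$.

The action of $P$ on the line $\sigma$ has cyclic image. Its kernel $P_0$ is trivial on the transcendental lattice. So $P_0$ acts faithfully on $h^\perp\subset\mathrm{NS}(X)$, which has rank $n=\rho-1$.

A finite 2-subgroup of $\mathrm{GL}_n(\mathbb Q)$ is conjugate to a group of signed permutation matrices [Se, §1]. It is therefore a permutation group of degree $2n$. By [KP], the abelian quotients of such a 2-group have order at most $2^n$. The image of $P$ in the elementary abelian group $\mathrm O(A_L)$ thus has order at most $2^{n+1}$. Dividing by $\pm1$ gives the bound.

For sharpness, use Dirichlet's theorem to choose distinct primes $p_0,\dots,p_{\rho-1}\equiv1\pmod8$ which are squares modulo one another. Let $d$ be their product, and put $p_i=1$ for $\rho\le i\le19$. Set
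$$V=\langle2\rangle\oplus\langle2p_0\rangle\oplus\bigoplus_{i=1}^{19}\langle-2p_i\rangle,\qquad V_1=\langle2\rangle^2\oplus\langle-2\rangle^{19}.$$
The lattice $L_1=\langle-2\rangle\oplus U^2\oplus E_8(-1)^2$ contains $V_1$ with 2-power index. Rescaling the basis vectors identifies $V\otimes\mathbb Z_2$ with $V_1\otimes\mathbb Z_2$. Let $L'$ be the overlattice of $V$ corresponding to $L_1$. By the choice of the primes, $L'$ is everywhere locally isometric to $L$. So $L'\cong L$ by (L2).

For $1\le i\le\rho-1$, the reflection in the generator of $\langle-2p_i\rangle$ preserves $L'$, since at 2 it is the reflection in a root of $L_1$. It acts on $A_{L'}$ by $-1$ on the $p_i$-part and trivially elsewhere. These reflections generate a subgroup of order $2^{\rho-1}$ in $G_{2d}$. They fix every period orthogonal to the $\rho-1$ reflection vectors, and a very general such period has Picard number $\rho$. ∎
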